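\documentclass{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumitem}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\pg}{PG}
\DeclareMathOperator{\rmN}{N}
\DeclareMathOperator{\rmT}{T}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A family of large sumsets of squares in $\bbF_{q^{n}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
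For every odd prime power $q$ and every odd $n \geq 3$, we construct a
set $A \subset \bbF_{q^{n}}$ of size at least $\frac{q+1}{2}$ such that
$A+A$ consists of nonzero squares. The previous lower bounds known to
us are essentially logarithmic in $q$. It follows that the Paley graph
conjecture does not extend from prime fields to fields of any fixed odd
degree greater than one, although the quadratic character of such a
field is nontrivial on every subfield. The extension fails even for
sets having at most four points on each projective image of a proper
subfield.

The sets come from a partition of a conic by the quadratic character.
The same partition gives Diophantine tuples of size $\frac{q+1}{2}$,
and complete bipartite subgraphs $K_{q+1,q+1}$ of the Paley graph of
order $q^{n}$, whenever $q \equiv 1 \bmod 4$. We also show that the
exponent we obtain is the best possible among dense subsets of
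varieties of bounded degree, and that such subsets are never cliques of
the Paley graph itself.
\end{abstract}

\section{Introduction}

Let $r=p^{h}$, with $p$ an odd prime, and let $\chi$ be the quadratic
character of $\bbF_{r}$, with $\chi(0)=0$. The \emph{Paley sum graph}
has vertex set $\bbF_{r}$, two elements being adjacent if their sum is
a nonzero square. When $r \equiv 1 \bmod 4$, the \emph{Paley graph} is
defined in the same way using differences.

\begin{definition}
We write $s(r)$ for the largest size of a set $A \subset \bbF_{r}$ such
that $a+a'$ is a nonzero square for all $a,a' \in A$.
\end{definition}

The squares are expected to behave like a random set with respect to
addition. For prime fields this is expressed by the \emph{Paley graph
conjecture}; see \cite{CG} for its role in randomness extraction and
\cite{GM} for its use in number theory.

\begin{conjecture}\label{conj:Paley}
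For every $\varepsilon>0$ there is a $\delta>0$ such that, for all
sufficiently large primes $r$ and all $A,B \subset \bbF_{r}$ with
$|A|,|B| > r^{\varepsilon}$,
\[
\Bigl| \sum_{a \in A} \sum_{b \in B} \chi(a+b) \Bigr| \leq
r^{-\delta}|A||B|.
\]
\end{conjecture}

The statement is false for fields of even degree $h$, since the
subfield of order $\sqrt{r}$ then consists of squares. When $h$ is odd
this obstruction disappears: $\chi$ is nontrivial on every subfield
$\bbK$, and the sum above is $0$ for $A=B=\bbK$. This leaves the
following problems, for a fixed odd $h \geq 3$ and $p \to \infty$. A
\emph{$\bbK$-subline} is the image of $\bbK \cup \{\infty\}$ under an
element of $\mathrm{PGL}(2,r)$; in particular, every set $u\bbK+v$ lies
on one.

\begin{problem}\label{prob:1}
Does Conjecture~\ref{conj:Paley} hold for $r=p^{h}$?
\end{problem}

\begin{problem}\label{prob:2}
Does it hold at least when every subline over a proper subfield
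contains at most $|A|^{1/2}$ points of $A$ and at most $|B|^{1/2}$
points of $B$?
\end{problem}

\begin{problem}\label{prob:3}
Is $s(p^{h})=p^{o(1)}$?
\end{problem}

Problem~\ref{prob:2} is modelled on the sum-product theorem
\cite{BKT}, where subfields account for all the exceptions.
Problem~\ref{prob:3} has a multiplicative companion, which asks for the
largest size of a \emph{Diophantine tuple} in $\bbF_{r}$. This is a set
of nonzero elements such that $aa'+1$ is a square for any two distinct
members $a,a'$.

The known bounds are far apart. Upper bounds for these clique problems
have order $\sqrt{r}$. Hanson and Petridis \cite{HP} improved the
constant over prime fields, and Yip \cite{Yip1,Yip2} has extended their
method to other finite fields. Lower bounds of order $\log r$ were
proved by Cohen \cite{Cohen} for Paley graphs, and by Gyarmati
\cite{Gy}, Dujella and Kazalicki \cite{DK}, and Kim, Yip and Yoo
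\cite{KYY1,KYY2} for sum graphs or Diophantine tuples. A theorem of
Graham and Ringrose \cite{GR} gains an iterated logarithm for
infinitely many $p$. For no fixed odd $h$ do we know of an earlier
lower bound that is a positive power of $p$.

We show that all three problems have a negative answer, for every odd
$h \geq 3$. More precisely, we prove that
\[
s(q^{n}) \geq \frac{q+1}{2}
\]
for every odd prime power $q$ and every odd $n \geq 3$. Thus
$s(r) > \frac{1}{2}r^{1/3}$ whenever $r$ is a cube. We obtain the same
bound for Diophantine tuples when $q \equiv 1 \bmod 4$, and we
determine the largest exponent that an algebraic construction of this
kind can reach.

The idea comes from the construction of Cameron--Liebler line classes
by De Beule, Demeyer, Metsch and Rodgers \cite{DDMR}; these line
classes were found independently by Feng, Momihara and Xiang
\cite{FMX}. In \cite{DDMR} a conic is placed in $\bbF_{q^{3}}$, and the
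quadratic character of a function of two of its points is shown to
depend only on whether the points lie in the same class of a partition
$X_{1} \cup X_{2}$. We observe that, under the map $a \mapsto a^{q-1}$,
this partition also determines the quadratic character of the
\emph{sum} of two points. The property of the conic responsible for
this can be arranged in every extension of odd degree.

\begin{remark}
Conjecture~\ref{conj:Paley} itself concerns prime fields, and our
results do not affect it.
\end{remark}

\section{Characters and fields of odd degree}

Throughout, $q$ is a power of an odd prime $p$, and $n \geq 3$ is odd.
We put $\bbF=\bbF_{q}$ and $\bbE=\bbF_{q^{n}}$, and let $\Fbar$ be an
algebraic closure of $\bbE$. The trace and norm from $\bbE$ to $\bbF$
are denoted by $\rmT$ and $\rmN$, and the quadratic characters of
$\bbE$ and $\bbF$ by $\chi$ and $\eta$. We have
$\chi(a)=\eta(\rmN(a))$, so $\chi$ restricts to $\eta$ on $\bbF$. Since
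$q+1$ is even, $a^{q+1}$ is a square for every $a \in \bbE$.

\begin{lemma}\label{lem:odd}
\leavevmode
\begin{enumerate}[label=\rm{(\roman*)}]
\item The map $a \mapsto a+a^{q}$ is a bijection of $\bbE$.
\item If $a \in \bbE$ and $a^{q+1} \in \bbF$, then $a \in \bbF$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map in (i) is additive, and $a^{q}=-a$ implies $a=a^{q^{n}}=-a$,
so its kernel is trivial. In (ii), either $a=0$ or $a^{q^{2}-1}=1$.
Hence $a \in \bbF_{q^{2}} \cap \bbE=\bbF$.
\end{proof}

We also use the following criterion; see \cite[Lemma~3.51]{LN}.

\begin{lemma}\label{lem:Moore}
Elements $a_{0},\ldots,a_{k-1}$ of $\bbE$ are linearly independent over
$\bbF$ if and only if the matrix $[a_{j}^{q^{i}}]_{0 \leq i,j<k}$ is
nonsingular.
\end{lemma}

For comparison with our lower bounds, we recall the classical upper
bound.

\begin{lemma}\label{lem:upper}
If $A,B \subset \bbE$ and $A+B$ consists of nonzero squares, then
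$|A||B| \leq q^{n}$.
\end{lemma}
\begin{proof}
The matrix $M=[\chi(a+b)]_{a,b \in \bbE}$ satisfies
$MM^{T}=q^{n}I-J$, so its operator norm is $q^{n/2}$. Evaluating $M$ on
the characteristic vectors of $A$ and $B$ gives
$|A||B| \leq (q^{n}|A||B|)^{1/2}$.
\end{proof}

\section{Algebraic results}

\subsection{Preliminaries}

A \emph{form} will be a triple $P=(p_{0},p_{1},p_{2}) \in \bbE^{3}$.
For vectors $x=(x_{0},x_{1})$ and $y=(y_{0},y_{1})$ we put
\begin{align*}
P(x,y) &= p_{0}x_{0}y_{0}+p_{1}(x_{0}y_{1}+x_{1}y_{0})+p_{2}x_{1}y_{1},
& P(x) &= P(x,x),\\
\det P &= p_{0}p_{2}-p_{1}^{2}, & [x,y] &= x_{0}y_{1}-x_{1}y_{0}.
\end{align*}
The \emph{conjugate} of $P$ is
$P^{\sigma}=(p_{0}^{q},p_{1}^{q},p_{2}^{q})$. If $x,y \in \bbF^{2}$,
then $P^{\sigma}(x,y)=P(x,y)^{q}$.

\begin{definition}
For forms $P$ and $R=(r_{0},r_{1},r_{2})$, put
\[
\langle P,R \rangle = \det(P+R)-\det P-\det R
= p_{0}r_{2}+p_{2}r_{0}-2p_{1}r_{1}.
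\]
We call $P$ and $R$ \textbf{apolar} if $\langle P,R \rangle=0$.
\end{definition}

The next identity belongs to classical invariant theory.

\begin{lemma}\label{lem:apolar}
If $P$ and $R$ are apolar, then for all $x,y \in \Fbar^{2}$,
\[
P(x)R(y)+P(y)R(x)=2P(x,y)R(x,y).
\]
\end{lemma}
\begin{proof}
For any form $S$, the Gram determinant of $x$ and $y$ is
\[
S(x)S(y)-S(x,y)^{2}=[x,y]^{2}\det S.
\]
Subtract the equations for $S=P$ and $S=R$ from the equation for
$S=P+R$.
\end{proof}

\subsection{A form apolar to its conjugate}

Fix $b \in \bbE \setminus \bbF$. By Lemma~\ref{lem:odd}~(i) there is a
unique $c \in \bbE$ with
\begin{equation}\label{eq:c}
c+c^{q}=2b^{q+1}.
\end{equation}
Put $Q=(1,b,c)$ and $\Delta=\det Q=c-b^{2}$. Equation~\eqref{eq:c} says
that $Q$ and $Q^{\sigma}$ are apolar.

\begin{lemma}\label{lem:Q}
The form $Q$ has the following properties.
\begin{enumerate}[label=\rm{(\roman*)}, ref=\rm{(\roman*)}]
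\item\label{Q1} The elements $1,b,c$ are linearly independent over
  $\bbF$, and the forms $Q,Q^{\sigma},Q^{\sigma^{2}}$ are linearly
  independent over $\bbE$.
\item\label{Q2} If $x,y \in \bbF^{2}$ are nonzero, then
  $Q(x,y) \neq 0$. Moreover, $Q(x)/Q(y) \in \bbF$ only if $x$ and $y$
  are proportional.
\item\label{Q3} We have $\Delta \neq 0$, and there is no nonzero
  $x \in \Fbar^{2}$ with $Q(x)=Q^{\sigma}(x)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $c=\alpha+2\beta b$ with $\alpha,\beta \in \bbF$. Then
\eqref{eq:c} becomes
\[
(b-\beta)^{q+1}=\alpha+\beta^{2},
\]
and Lemma~\ref{lem:odd}~(ii) gives $b \in \bbF$, a contradiction. So
$1,b,c$ are independent, and the rest of \ref{Q1} is
Lemma~\ref{lem:Moore}.

The coordinates of $Q(x,y)$ with respect to $1,b,c$ are the
coefficients of the nonzero polynomial $(x_{0}+x_{1}t)(y_{0}+y_{1}t)$.
Hence $Q(x,y) \neq 0$. If $Q(x)/Q(y) \in \bbF$, then
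$(x_{0}+x_{1}t)^{2}$ and $(y_{0}+y_{1}t)^{2}$ are proportional, and so
are $x$ and $y$. This proves \ref{Q2}.

If $c=b^{2}$, then \eqref{eq:c} gives $(b-b^{q})^{2}=0$, which is
false. So $Q$ and $Q^{\sigma}$ are nondegenerate. If
$Q(x)=Q^{\sigma}(x)=0$, then Lemma~\ref{lem:apolar} shows that
$Q(x,y)Q^{\sigma}(x,y)=0$ for all $y \in \Fbar^{2}$. One of the two
linear factors vanishes identically, so $x=0$.
\end{proof}

Applying Lemma~\ref{lem:apolar} to $Q$ and $Q^{\sigma}$, we obtain the
identity on which all our constructions rest.

\begin{corollary}\label{cor:key}
For all nonzero $x,y \in \bbF^{2}$, the element
\[
Q(x)^{q}Q(y)+Q(x)Q(y)^{q}=2\,Q(x,y)^{q+1}
\]
is twice a nonzero square.
\end{corollary}

\section{Our setup}

\subsection{A conic and its two classes}

By Lemma~\ref{lem:Q}~\ref{Q1}, the elements $Q(x)$, for
$0 \neq x \in \bbF^{2}$, represent the $q+1$ points of a conic in the
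projective plane over $\bbF$ spanned by $1,b,c$. Define
\[
\gamma(x)=2\,Q(x)^{q-1}.
\]
Multiplying $x$ by $\lambda \in \bbF^{*}$ multiplies $Q(x)$ by
$\lambda^{2}$. Therefore $\gamma(x)$ and $\chi(Q(x))$ depend only on
the point of $\pg(1,q)$ represented by $x$, and we can put
\begin{align*}
\cS_{1} &= \{\gamma(x) : x \in \pg(1,q),\ \chi(Q(x))=1\},\\
\cS_{2} &= \{\gamma(x) : x \in \pg(1,q),\ \chi(Q(x))=-1\},
\end{align*}
and $\cS=\cS_{1} \cup \cS_{2}$.

\begin{lemma}\label{lem:sum}
The map $\gamma$ is injective on $\pg(1,q)$, and for all
$x,y \in \pg(1,q)$,
\[
\chi(\gamma(x)+\gamma(y))=\chi(Q(x))\,\chi(Q(y)).
\]
\end{lemma}
\begin{proof}
If $\gamma(x)=\gamma(y)$, then $(Q(x)/Q(y))^{q-1}=1$, so
$Q(x)/Q(y) \in \bbF$. Lemma~\ref{lem:Q}~\ref{Q2} now gives the first
claim. The second follows from Corollary~\ref{cor:key}, which shows
that
\[
\gamma(x)+\gamma(y)=\frac{4\,Q(x,y)^{q+1}}{Q(x)Q(y)}. \qedhere
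\]
\end{proof}

\subsection{The cubic case}

We explain why, for $n=3$, this is the partition used in \cite{DDMR}.
Nothing later depends on this subsection.

When $n=3$, the forms $Q,Q^{\sigma},Q^{\sigma^{2}}$ are pairwise
apolar, so they are an orthogonal basis for
$\langle \cdot,\cdot \rangle$. Their Gram determinant is
$8\rmN(\Delta)$, while that of the standard basis is $2$. By
Lemma~\ref{lem:Moore} the determinant of the change of basis is
nonzero. It lies in $\bbF$, since $\sigma$ permutes its three rows
cyclically. Hence $\rmN(\Delta)$ is a square in $\bbF$, and
$\Delta=\theta^{-2}$ for some $\theta \in \bbE$.

The form $V_{x}=(x_{1}^{2},-x_{0}x_{1},x_{0}^{2})$ satisfies
$\langle P,V_{x} \rangle=P(x)$ for every $P$. Expanding
$\langle V_{x},V_{y} \rangle=[x,y]^{2}$ in our orthogonal basis gives
\[
\rmT\bigl(\theta Q(x) \cdot \theta Q(y)\bigr)=2[x,y]^{2}
\qquad (x,y \in \bbF^{2}).
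\]
So the elements $\theta Q(x)$ represent the points of the conic
$\rmT(a^{2})=0$. Let $a$ and $a'$ be representatives of norm $1$ of two
distinct points $\theta Q(x)$ and $\theta Q(y)$, as in
\cite[Section~4.2]{DDMR}. They are squares, and the last equation gives
\[
\chi(2\rmT(aa'))=\chi(Q(x))\,\chi(Q(y)).
\]
The left hand side is the sign that defines $X_{1}$ and $X_{2}$ in
\cite[Section~5.4]{DDMR}. Thus, for the values of $q$ considered there,
$\cS_{1}$ and $\cS_{2}$ are the images of these two classes under
$a \mapsto 2(a/\theta)^{q-1}$.

\subsection{Intersections with sublines}

\begin{lemma}\label{lem:subline}
Let $\bbK$ be a field with $\bbF \subseteq \bbK \subset \bbE$ and
$b \notin \bbK$. Then every $\bbK$-subline contains at most four
elements of $\cS$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the $\bbE$-span of $Q$ and $Q^{\sigma}$, and let $\tau$ be
the map that raises the entries of a form to the power $|\bbK|$.
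Suppose that some $g \in \mathrm{PGL}(2,\bbE)$ maps five elements of
$\cS$ into $\bbK \cup \{\infty\}$. Since
$\gamma(x)=2Q^{\sigma}(x)/Q(x)$, there is a basis $P,R$ of $\Pi$ with
$g(\gamma(x))=P(x)/R(x)$. The binary quartic
\[
P(x)R^{\tau}(x)-P^{\tau}(x)R(x)
\]
vanishes at five points of $\pg(1,q)$, so it is identically zero.

By Lemma~\ref{lem:Q}~\ref{Q3}, the polynomials $P(x)$ and $R(x)$ are
coprime. Hence $P^{\tau}$ is a multiple of $P$, and $R^{\tau}$ is a
multiple of $R$. So $\tau$ preserves $\Pi$. As $\tau$ commutes with
$\sigma$, it also preserves $\Pi \cap \Pi^{\sigma}$, which is spanned
by $Q^{\sigma}=(1,b^{q},c^{q})$ according to
Lemma~\ref{lem:Q}~\ref{Q1}. This forces $b^{q} \in \bbK$, and so
$b \in \bbK$, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{th:main}
Let $q$ be an odd prime power and let $n \geq 3$ be odd. There is a set
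$A \subset \bbF_{q^{n}}$ with $|A| \geq \frac{q+1}{2}$ such that
\begin{enumerate}[label=\rm{(\roman*)}]
\item $a+a'$ is a nonzero square for all $a,a' \in A$;
\item for every proper subfield $\bbK$ of $\bbF_{q^{n}}$ containing
  $\bbF_{q}$, each $\bbK$-subline contains at most four elements of
  $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $b$ with $\bbE=\bbF(b)$, and let $A$ be the larger of $\cS_{1}$
and $\cS_{2}$. By Lemma~\ref{lem:sum} we have
$|\cS_{1}|+|\cS_{2}|=q+1$, and (i) holds. Part (ii) is
Lemma~\ref{lem:subline}.
\end{proof}

\begin{corollary}\label{cor:main}
Let $h \geq 3$ be odd, with least prime factor $\ell$, and let
$r=p^{h}$ for an odd prime $p$. Then
\[
\tfrac{1}{2}(r^{1/\ell}+1) \leq s(r) \leq r^{1/2}.
\]
For every such $h$, Problems~\ref{prob:1}, \ref{prob:2} and
\ref{prob:3} have negative answers.
\end{corollary}
\begin{proof}
For the bounds, use Theorem~\ref{th:main} with $n=\ell$, and
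Lemma~\ref{lem:upper}. For the problems, use Theorem~\ref{th:main} with
$q=p$ and $n=h$, and take $B=A$ and $\varepsilon<1/h$. The character
sum is then equal to $|A||B|$. Every subfield contains $\bbF_{p}$, so
the hypothesis of Problem~\ref{prob:2} holds as soon as $|A| \geq 16$.
\end{proof}

Multiplying $A$ by a nonsquare gives an independent set of the Paley
sum graph of the same size.

\section{Paley graphs and Diophantine tuples}

We lost half of the conic because the character of the denominator
$Q(x)$ varies. When $-1$ is a square, the span of $Q$ and $Q^{\sigma}$
contains two degenerate forms. Using them as denominators lets us keep
the whole conic.

\begin{theorem}\label{th:bip}
Let $q \equiv 1 \bmod 4$ and let $n \geq 3$ be odd. There are sets
$A,B \subset \bbF_{q^{n}}$ with $|A|=|B|=q+1$ such that $A+B$ consists
of nonzero squares. In particular, the Paley graph of order $q^{n}$
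contains $K_{q+1,q+1}$ as a subgraph.
\end{theorem}
\begin{proof}
Choose $\rho \in \bbE$ with $\rho^{2}=-\Delta^{q-1}$, and put
$R_{\pm}=Q^{\sigma} \pm \rho Q$. These forms are nonzero, and by
apolarity
\[
\det R_{\pm}=\Delta^{q}+\rho^{2}\Delta=0.
\]
Hence $R_{\pm}(x,y)=\kappa_{\pm}L_{\pm}(x)L_{\pm}(y)$, for some
$\kappa_{\pm} \in \bbE^{*}$ and linear forms $L_{\pm}$ over $\bbE$.

Suppose that $L_{\pm}(x)=0$ for some nonzero $x \in \bbF^{2}$. Then
$Q(x,y)$ is a root of $t^{q} \pm \rho t$ for every $y \in \bbF^{2}$.
This is impossible, since $y \mapsto Q(x,y)$ takes $q^{2}$ distinct
values by Lemma~\ref{lem:Q}~\ref{Q2}. So, with
$\kappa=2\kappa_{+}\kappa_{-}$, we can define
\[
A=\Bigl\{ \frac{\kappa\,Q(x)}{R_{-}(x)} : x \in \pg(1,q) \Bigr\},
\qquad
B=\Bigl\{ \frac{\kappa\,Q(y)}{R_{+}(y)} : y \in \pg(1,q) \Bigr\}.
\]
As $R_{\pm}(x)/Q(x)=\frac{1}{2}\gamma(x) \pm \rho$, both sets have
$q+1$ elements. When we add an element of $A$ to one of $B$, the terms
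containing $\rho$ in the numerator cancel, and
Corollary~\ref{cor:key} gives
\[
\frac{\kappa\,Q(x)}{R_{-}(x)}+\frac{\kappa\,Q(y)}{R_{+}(y)}
=\frac{4\,Q(x,y)^{q+1}}{L_{-}(x)^{2}L_{+}(y)^{2}}.
\]
This is a nonzero square. Therefore $A$ and $-B$ are disjoint and
completely joined in the Paley graph.
\end{proof}

\begin{theorem}\label{th:dio}
Let $q$ be an odd prime power, let $n \geq 3$ be odd, and suppose that
$-\lambda$ is a nonzero square in $\bbF_{q^{n}}$. There is a set
$A \subset \bbF_{q^{n}}^{*}$ with $|A| \geq \frac{q+1}{2}$ such that
$aa'+\lambda$ is a nonzero square for all $a,a' \in A$. In particular,
if $q \equiv 1 \bmod 4$, then $\bbF_{q^{n}}$ contains a Diophantine
tuple of size $\frac{q+1}{2}$.
\end{theorem}
\begin{proof}
Write $\lambda=-\mu^{2}$ and $z(x)=Q(x)^{q-1}$. Since
$(q^{n}-1)/2>2(q+1)$, there is a nonzero square $w$ different from all
the elements $\pm z(x)$. The $q+1$ elements
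\[
a(x)=\mu\,\frac{z(x)+w}{z(x)-w}, \qquad x \in \pg(1,q),
\]
are then distinct and nonzero. Put $R=Q^{\sigma}-wQ$, so that
$R(x)=Q(x)(z(x)-w) \neq 0$. By Corollary~\ref{cor:key},
\[
a(x)a(y)+\lambda
=\frac{2\mu^{2}w\,(z(x)+z(y))}{(z(x)-w)(z(y)-w)}
=\frac{4\mu^{2}w\,Q(x,y)^{q+1}}{R(x)R(y)}.
\]
Divide $\pg(1,q)$ into two classes according to $\chi(R(x))$, and let
$A$ be the image of the larger class.
\end{proof}

\section{Sets lying on varieties}

We now determine how far constructions of this kind can go. Choose a
basis of $\bbE$ over $\bbF$, and so identify $\bbE$ with the set of
$\bbF$-points of the affine space $\bbA^{n}$. There are linear forms
$z_{i}$ on $\bbA^{n}$, for $i \in \bbZ_{n}$, with coefficients in
$\bbE$, such that $z_{i}(a)=a^{q^{i}}$ for all $a \in \bbE$. By
Lemma~\ref{lem:Moore} they are a system of coordinates over $\Fbar$.
The Frobenius automorphism of $\Fbar$ over $\bbF$, acting on
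coefficients, takes $z_{i}$ to $z_{i+1}$. We have
$\rmN=\prod_{i}z_{i}$.

A \emph{variety} will be a closed, geometrically irreducible subvariety
of an affine space, defined over $\bbF$. We need the estimate of Lang
and Weil \cite{LW}.

\begin{theorem}\label{th:LW}
A variety $W$ of dimension $k$ satisfies
$|W(\bbF)|=q^{k}+O(q^{k-1/2})$. The implied constant depends only on
the degree of $W$ and the dimension of the ambient space.
\end{theorem}

In the next proof we combine this estimate with a count of $4$-cycles.
This is a standard way to study algebraically defined graphs; compare
\cite{Tao}.

\begin{theorem}\label{th:limit}
Let $n \geq 3$ be odd, with least prime factor $\ell$. Let $D \geq 1$
and $\varepsilon>0$, and let $q$ be odd and sufficiently large in terms
of $n$, $D$ and $\varepsilon$. Let $X,Y \subseteq \bbA^{n}$ be
varieties of degree at most $D$ and of dimensions $d,e \geq 1$. Suppose
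that there are sets $A \subseteq X(\bbF)$ and $B \subseteq Y(\bbF)$
with
\[
\Bigl| \sum_{x \in A}\sum_{y \in B} \chi(x+y) \Bigr| \geq
\varepsilon q^{d+e}.
\]
Then
\begin{enumerate}[label=\rm{(\roman*)}]
\item $d \leq n/\ell$ and $e \leq n/\ell$;
\item $Y \neq -X$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $u_{i}$ and $v_{i}$ be the restrictions of $z_{i}$ to $X$ and $Y$.
If one $u_{i}$ were constant, then by the Frobenius action all of them
would be, and $X$ would be a point. So no $u_{i}$ is constant, and
likewise no $v_{i}$. In particular,
\[
f(x,y)=\rmN(x+y)=\prod_{i \in \bbZ_{n}} (u_{i}(x)+v_{i}(y))
\]
is a nonzero function on $X \times Y$.

Write $i \sim j$ if $u_{i}$ and $u_{j}$ are algebraically dependent
over $\Fbar$. This is an equivalence relation on $\bbZ_{n}$, and it is
invariant under translation by the Frobenius action. Its classes are
therefore the cosets of a subgroup $H$. The $u_{i}$ generate the
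function field $\Fbar(X)$, so
\begin{equation}\label{eq:dim}
d \leq n/|H|.
\end{equation}

\emph{Step 1.} We show that the function
\[
g=f(x,y)f(x,y')f(x',y)f(x',y')
\]
on $W=X^{2} \times Y^{2}$ is a square in $\Fbar(W)$. Let $M$ be the
matrix $[\eta(f(x,y))]$, with rows indexed by $X(\bbF)$ and columns by
$Y(\bbF)$. By Theorem~\ref{th:LW} we have $|A| \leq 2q^{d}$ and
$|B| \leq 2q^{e}$. The hypothesis then shows that the operator norm of
$M$ is at least $\frac{\varepsilon}{2}q^{(d+e)/2}$. Hence
\begin{equation}\label{eq:trace}
\sum_{W(\bbF)} \eta(g)=\operatorname{tr}\bigl((MM^{T})^{2}\bigr)
\geq (\varepsilon/2)^{4}q^{2d+2e}.
\end{equation}
If $g$ is not a square, then the equation $t^{2}=g$ defines a variety
$W' \subset W \times \bbA^{1}$ of dimension $2d+2e$, whose degree is
bounded in terms of $n$ and $D$. The left hand side of \eqref{eq:trace}
equals $|W'(\bbF)|-|W(\bbF)|$, which is $O(q^{2d+2e-1/2})$ by
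Theorem~\ref{th:LW}. For large $q$ this is a contradiction.

\emph{Step 2.} From now on we work over $\Fbar$. Let $X^{\circ}$ and
$Y^{\circ}$ be any smooth dense open subsets of $X$ and $Y$. Let $Z$ be
a prime divisor of $X^{\circ} \times Y^{\circ}$ on which $u_{0}+v_{0}$
vanishes, and put
\[
I(Z)=\{ i \in \bbZ_{n} : u_{i}+v_{i} \text{ vanishes on } Z \}.
\]
We claim that $|I(Z)|$ is even and that $I(Z) \subseteq H$.

The divisor $Z$ dominates $X$. Otherwise it would have the form
$Z' \times Y^{\circ}$, and $v_{0}$ would be constant. Similarly $Z$
dominates $Y$. Consider the divisor of
$(X^{\circ})^{2} \times (Y^{\circ})^{2}$ defined by $(x,y) \in Z$. On
it, each of the pairs $(x,y')$, $(x',y)$ and $(x',y')$ ranges over a
dense subset of $X \times Y$, so none of the last three factors of $g$
vanishes identically. By Step 1, the order of $f$ along $Z$ is even.

Let $i \in I(Z)$. Write $u_{i}=u^{p^{k}}$ and $v_{i}=v^{p^{k}}$, with
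$u \in \Fbar(X)$, $v \in \Fbar(Y)$ and $k$ as large as possible. One of
$u,v$ is not a $p$th power, so it has nonzero differential. Since $Z$
dominates both factors, $u$ and $v$ are regular at a general point of
$Z$, and their differentials are not both zero there. These
differentials lie in complementary summands of the cotangent space of
$X \times Y$, so the differential of $u+v$ is nonzero at that point.
Thus $u+v$ has order $1$ along $Z$, and $u_{i}+v_{i}=(u+v)^{p^{k}}$ has
odd order. It follows that $|I(Z)|$ is even.

Now suppose that $i \in I(Z) \setminus H$. Then
$(u_{0},u_{i}) : X \to \bbA^{2}$ is dominant, so its restriction to
some dense open set $U \subseteq X^{\circ}$ has all its nonempty fibres
of dimension $d-2$. For fixed $y$, the points $x \in U$ with
$(x,y) \in Z$ lie in the single fibre over $(-v_{0}(y),-v_{i}(y))$. The
nonempty open subset $Z \cap (U \times Y^{\circ})$ of $Z$ therefore has
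dimension at most $d+e-2$. But $\dim Z=d+e-1$. This proves the claim.

\emph{Step 3.} The functions $u_{0}$ and $-v_{0}$ take all but finitely
many values of $\Fbar$ on $X^{\circ}$ and $Y^{\circ}$. So
$u_{0}+v_{0}$ has a zero, and a divisor $Z$ as in Step 2 exists. As
$0 \in I(Z)$, the claim gives $|H| \geq 2$, and hence $|H| \geq \ell$.
By \eqref{eq:dim} we have $d \leq n/\ell$. Interchanging $X$ and $Y$
completes the proof of (i).

Finally, suppose that $Y=-X$. The image of the map
$\pi=(u_{i})_{i \in H}$ is dense in a curve $C$. Choose $X^{\circ}$ so
that $\pi(X^{\circ})$ lies in the smooth part $C^{\circ}$ of $C$, and
take $Y^{\circ}=-X^{\circ}$. The diagonal of
$C^{\circ} \times C^{\circ}$ is locally defined by one equation. So the
condition $\pi(x)=\pi(-y)$ defines a nonempty proper closed subset of
$X^{\circ} \times Y^{\circ}$ of pure codimension one. Any component $Z$
of this set has $I(Z) \supseteq H$. By Step 2, $I(Z)=H$ and $|H|$ is
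even. This is impossible, since $|H|$ divides $n$.
\end{proof}

Part (i) is sharp. Let $\bbK$ be the subfield of $\bbE$ with
$[\bbE:\bbK]=\ell$, and carry out the construction of Section~4 with
$\bbK$ in place of $\bbF$. In coordinates over $\bbF$, the map
$t \mapsto \gamma((t,1))$ from $\bbK$ to $\bbE$ is a rational map
$\bbA^{n/\ell} \to \bbA^{n}$ whose degree is bounded in terms of $n$.
The closure $X$ of its image is a variety of bounded degree, and it
contains all but at most one element of a set $A$ as in
Theorem~\ref{th:main}, where $|A|>\frac{1}{2}q^{n/\ell}$. For large $q$
we have $\dim X=n/\ell$ by Theorem~\ref{th:LW}.

Part (ii) shows that sums and differences behave differently here.

\begin{corollary}\label{cor:noclique}
Fix $D$ and an odd $n \geq 3$, and let $q \equiv 1 \bmod 4$ tend to
infinity. A clique of the Paley graph of order $q^{n}$ contains only
$o(q^{d})$ points of any variety in $\bbA^{n}$ of dimension $d \geq 1$
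and degree at most $D$.
\end{corollary}
\begin{proof}
Suppose that a clique $A \subseteq X(\bbF)$ has at least
$\varepsilon q^{d}$ elements. With $B=-A$, the character sum equals
$|A|^{2}-|A|$, which is at least $\frac{1}{2}\varepsilon^{2}q^{2d}$ for
large $q$. This contradicts Theorem~\ref{th:limit}~(ii).
\end{proof}

\section{Final remarks}

We have not determined the order of magnitude of $s(r)$. For $r=p^{3}$it lies between $\frac{1}{2}r^{1/3}$ and $r^{1/2}$. By
Theorem~\ref{th:limit}, dense subsets of varieties of bounded degree
cannot improve the lower exponent. This suggests a corrected form of
Problem~\ref{prob:1}, in which the sizes of $A$ and $B$ are required to
exceed $r^{1/\ell+\varepsilon}$, where $\ell$ is the least prime factor
of $h$.

Our results give no new bound for the clique number of the Paley graph
itself, and Corollary~\ref{cor:noclique} explains why a construction of
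this kind cannot do so. We also do not know whether
Theorem~\ref{th:dio} remains true when $-\lambda$ is a nonsquare. This
case includes Diophantine tuples in fields of order
$r \equiv 3 \bmod 4$.

\begin{thebibliography}{99}

\bibitem{BKT} J.~Bourgain, N.~Katz and T.~Tao. A sum-product estimate
in finite fields, and applications. \emph{Geom. Funct. Anal.}
14 (2004), 27--57.

\bibitem{CG} B.~Chor and O.~Goldreich. Unbiased bits from sources of
weak randomness and probabilistic communication complexity.
\emph{SIAM J. Comput.} 17 (1988), 230--261.

\bibitem{Cohen} S.~D. Cohen. Clique numbers of Paley graphs.
\emph{Quaestiones Math.} 11 (1988), 225--231.

\bibitem{DDMR} J.~De Beule, J.~Demeyer, K.~Metsch and M.~Rodgers. A new
family of tight sets in $\mathcal{Q}^{+}(5,q)$. \emph{Des. Codes
Cryptogr.} 78 (2016), 655--678.

\bibitem{DK} A.~Dujella and M.~Kazalicki. Diophantine $m$-tuples in
finite fields and modular forms. \emph{Res. Number Theory} 7 (2021).

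\bibitem{FMX} T.~Feng, K.~Momihara and Q.~Xiang. Cameron--Liebler line
classes with parameter $x=\frac{q^{2}-1}{2}$. \emph{J. Combin. Theory
Ser. A} 133 (2015), 307--338.

\bibitem{GR} S.~W. Graham and C.~J. Ringrose. Lower bounds for least
quadratic non-residues. In \emph{Analytic Number Theory}, Progr. Math.
85, Birkh\"auser, 1990, 269--309.

\bibitem{GM} A.~M. G\"ulo\u{g}lu and M.~R. Murty. The Paley graph
conjecture and Diophantine $m$-tuples. \emph{J. Combin. Theory Ser. A}
170 (2020), 105155.

\bibitem{Gy} K.~Gyarmati. On a problem of Diophantus. \emph{Acta
Arith.} 97 (2001), 53--65.

\bibitem{HP} B.~Hanson and G.~Petridis. Refined estimates concerning
sumsets contained in the roots of unity. \emph{Proc. London Math. Soc.}
122 (2021), 353--358.

\bibitem{KYY1} S.~Kim, C.~H. Yip and S.~Yoo. Explicit constructions of
Diophantine tuples over finite fields. \emph{Ramanujan J.} 65 (2024).

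\bibitem{KYY2} S.~Kim, C.~H. Yip and S.~Yoo. Paley-like quasi-random
graphs arising from polynomials. arXiv preprint, 2024.

\bibitem{LW} S.~Lang and A.~Weil. Number of points of varieties in
finite fields. \emph{Amer. J. Math.} 76 (1954), 819--827.

\bibitem{LN} R.~Lidl and H.~Niederreiter. \emph{Finite Fields}, second
edition. Cambridge University Press, 1997.

\bibitem{Tao} T.~Tao. Expanding polynomials over finite fields of large
characteristic, and a regularity lemma for definable sets.
\emph{Contrib. Discrete Math.} 10 (2015), 22--98.

\bibitem{Yip1} C.~H. Yip. On the clique number of Paley graphs of prime
power order. \emph{Finite Fields Appl.} 77 (2022), 101930.

\bibitem{Yip2} C.~H. Yip. Restricted sumsets in multiplicative
subgroups. arXiv preprint, 2023.

\end{thebibliography}

\end{document}
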